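\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OmPu}{\Omega\setminus\{0\}}
\newcommand{\Sl}{\Sigma_{\lambda}}
\newcommand{\Sls}{\Sigma^{*}_{\lambda}}

\begin{document}

\title[A short proof of symmetry for polyharmonic problems]{A short proof of symmetry for polyharmonic problems with Navier conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biagi, Valdinoci and Vecchi proved that positive solutions of a polyharmonic Navier problem are symmetric and monotone when the domain, punctured at the origin, is symmetric and convex in one direction. We give a short proof of their theorem, based on one elementary scalar estimate. It uses no maximum principle for systems and does not distinguish cases according to the position of the singularity. It also applies to nonlinearities that are only locally Lipschitz.
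\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix integers $n\geq2$ and $m\geq1$. In this note $\Omega\subset\R^n$ is a bounded open set with the following \emph{structural properties}:
\begin{itemize}
\item every line parallel to the $x_1$-axis meets $\Omega$ in an interval, possibly empty;
\item $\Omega$ is invariant under the reflection $(x_1,x')\mapsto(-x_1,x')$;
\item $\Omega$ contains the origin.
\end{itemize}
No regularity of $\partial\Omega$ is assumed. The model problem is
\begin{equation}\label{model}
\left\{\begin{array}{rl}
(-\Delta)^m u=f(u) & \text{in }\OmPu,\\[0.1cm]
u>0 & \text{in }\OmPu,\\[0.1cm]
(-\Delta)^j u=0 & \text{on }\partial\Omega,\quad 0\leq j\leq m-1,\\[0.1cm]
\displaystyle\inf_{\OmPu}(-\Delta)^j u>-\infty & \text{for }1\leq j\leq m-1.
\end{array}\right.
\end{equation}
Solutions are always taken in $C^{2m}(\OmPu)\cap C^{2m-2}(\overline\Omega\setminus\{0\})$, and the nonlinearity satisfies
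\begin{equation}\label{f}\tag{f}
\text{$f$ is locally Lipschitz and non-decreasing on $[0,+\infty)$, and $f(0)\geq0$.}
\end{equation}
For globally Lipschitz $f$, both theorems below are due to Biagi, Valdinoci and Vecchi \cite[Theorems 1.1 and 1.2]{BVV}; see also \cite{BVV1}.

\begin{theorem}\label{thm.model}
If $f$ satisfies \eqref{f}, every solution of \eqref{model} is even in $x_1$ and strictly decreasing in $x_1$ on $\Omega\cap\{x_1>0\}$.
\end{theorem}

Results of this kind rest on Aleksandrov's method of moving planes, as developed in \cite{Serrin,GNN,BN}. The method was adapted to cooperative systems in \cite{Troy,dF} and to singular solutions in \cite{CLN,Sciunzi,EFS}, among many other works.

\medskip

Theorem \ref{thm.model} is the case $\alpha=0$ of the main theorem. For $\alpha\in\R^m$, define the coefficients $s_k(\alpha)$ by
\begin{equation}\label{poly}
\prod_{i=1}^m(t+\alpha_i)=\sum_{k=0}^m s_k(\alpha)\,t^k,
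\end{equation}
and consider the problem
\begin{equation}\label{general}
\left\{\begin{array}{rl}
\sum_{k=0}^m s_k(\alpha)(-\Delta)^k u=f(u) & \text{in }\OmPu,\\[0.1cm]
u>0 & \text{in }\OmPu,\\[0.1cm]
(-\Delta)^j u=0 & \text{on }\partial\Omega,\quad 0\leq j\leq m-1,\\[0.1cm]
\displaystyle\inf_{\OmPu}(-\Delta)^j u>-\infty & \text{for }1\leq j\leq m-1.
\end{array}\right.
\end{equation}

\begin{theorem}\label{thm.main}
Suppose that $s_0(\alpha),\dots,s_{m-1}(\alpha)\geq0$ and that $f$ satisfies \eqref{f}. Then every solution $u$ of \eqref{general} satisfies
\begin{itemize}
\item[(1)] $u(x_1,x')=u(-x_1,x')$ in $\OmPu$;
\item[(2)] $\partial u/\partial x_1<0$ in $\Omega\cap\{x_1>0\}$.
\end{itemize}
\end{theorem}

The proof in \cite{BVV} follows the scheme of Caffarelli, Li and Nirenberg \cite{CLN}. It quotes de Figueiredo's maximum principle for cooperative systems in sets of small measure \cite{dF}, extends it to small punctured sets with a logarithmic barrier, and proves a third maximum principle with the Green function. Three positions of the critical plane are then excluded, each by its own decomposition of the cap. A second proof by the same authors \cite{BVV2} uses energy estimates and two families of cut-off functions. It reaches general cooperative systems and singular sets of zero capacity, which are not considered here, but it assumes that $\Omega$ is smooth and convex.

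We also move planes, but we follow only the set $E_\lambda$ of points of the cap where $u$ exceeds its reflection. One scalar estimate, Lemma \ref{lem}, is applied to each factor $-\Delta+\alpha_i$ on the whole cap. It shows that $E_\lambda$ is either empty or has measure bounded away from zero, and dominated convergence does the rest. The constant in the estimate does not depend on where the singularity lies, so the cap is never decomposed and there are no cases. No separate argument is needed to start the plane, and strict inequalities are needed only for $u$ itself.

The ingredients are known, and our contribution is to combine them so that the tools listed above become unnecessary. Small measure was used in place of boundary regularity by Berestycki and Nirenberg \cite{BN}. Estimating on the set where the comparison fails is standard in integral versions of the method; see Chen, Li and Ou \cite{CLO} and, for singular solutions, \cite{Sciunzi,EFS}. Estimates are passed from one component to the next, in integral norms, in \cite{BVV2,HLZ}. Without the puncture, Lemma \ref{lem} is a special case of the Aleksandrov--Bakelman--Pucci estimate, which we do not use. The puncture is handled by the classical device of subtracting a small multiple of a singular harmonic function, as in \cite[Lemma 2.3]{BVV}.

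\medskip

It is asked in \cite{BVV} whether one can weaken the global Lipschitz condition on $f$ or the lower bound on $(-\Delta)^ju$. Theorem \ref{thm.main} shows that local Lipschitz continuity suffices, as was known for $m=1$ \cite{CLN}. The lower bound cannot simply be omitted, as an explicit example shows.

\medskip

Section \ref{sec2} contains the notation and the scalar estimate, and Section \ref{sec3} the proof of Theorem \ref{thm.main}. The example, which is not needed for the proof, is in Appendix \ref{app}.

\section{Notation and preliminary results}\label{sec2}

We write $|E|$ for the Lebesgue measure of $E$, $\omega_n$ for the measure of the unit ball, and $w^+:=\max\{w,0\}$. For $\lambda>0$ we set
\[
x_\lambda:=(2\lambda-x_1,x'),\qquad
\Sl:=\Omega\cap\{x_1>\lambda\},\qquad
\Sls:=\Sl\setminus\{0_\lambda\}.
\]
Each non-empty section $\{t:(t,x')\in\Omega\}$ is an interval $(-b,b)$, and $|2\lambda-x_1|<x_1$ when $x_1>\lambda$. Hence $x\mapsto x_\lambda$ maps $\Sls$ into $\OmPu$, and $\overline{\Sl}\setminus\{0_\lambda\}$ into $\overline\Omega\setminus\{0\}$.

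From elliptic theory we use only the following textbook facts \cite[Lemma 4.2, Theorems 3.1 and 3.5, Lemma 3.4]{GT}. In them, $E$ is a bounded open set and $z\in C^2(E)$.
\begin{itemize}
\item \emph{Poisson's equation.} If $\Gamma$ is the fundamental solution of $-\Delta$, up to an additive constant, then $N(x):=\int_E\Gamma(x-y)\,dy$ is of class $C^2$ in $E$, and $-\Delta N=1$ there.
\item \emph{Weak maximum principle.} If $-\Delta z\leq0$ in $E$ and $\limsup z\leq0$ at every point of $\partial E$, then $z\leq0$ in $E$.
\item \emph{Strong maximum principle and Hopf's lemma.} Let $z\leq0$ and $(-\Delta+a)z\leq0$ in $E$, with $a\geq0$ constant. On each component of $E$, either $z\equiv0$ or $z<0$. If $z<0$ in a ball $B\subseteq E$, $z\in C^1(\overline B)$, and $z$ vanishes at a point of $\partial B$, then its inner normal derivative at that point is negative.
\end{itemize}

In the next lemma the point $p$ may lie inside $D$, on its boundary, or outside. We put $d:=\operatorname{diam}\Omega$ and $\kappa:=d/(n\,\omega_n^{1/n})$.

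\begin{lemma}\label{lem}
Let $D\subseteq\Omega$ be open, let $p\in\R^n$, and let $A\geq0$ be a constant. Let $w\in C^2(D\setminus\{p\})\cap C(\overline D\setminus\{p\})$ be bounded above, with $w\leq0$ on $\partial D\setminus\{p\}$. If
\[
-\Delta w\leq A\quad\text{in }E:=\{x\in D\setminus\{p\}:w(x)>0\},
\]
then $w\leq\kappa\,|E|^{1/n}A$ in $D\setminus\{p\}$.
\end{lemma}

\begin{proof}
Normalize the fundamental solution as
\[
\Gamma(x):=\frac1{n\omega_n}\int_{|x|}^d t^{1-n}\,dt,
\]
and let $N(x):=\int_E\Gamma(x-y)\,dy$. Since $|E\cap B_t(x)|\leq|E|^{1/n}(\omega_nt^n)^{1-1/n}$, Fubini's theorem gives
\[
0\leq N(x)=\frac1{n\omega_n}\int_0^d|E\cap B_t(x)|\,t^{1-n}\,dt\leq\kappa\,|E|^{1/n}
\qquad\text{for }x\in\Omega.
\]
Choose a constant $c$ such that $h:=\Gamma(\cdot-p)+c\geq0$ in $\Omega\setminus\{p\}$. For $\varepsilon>0$, the function
\[
z:=w-AN-\varepsilon h
\]
satisfies $-\Delta z\leq0$ and $z\leq w$ in the open set $E$. On $\partial E\setminus\{p\}$ we have $w=0$. If $p\in\partial E$, then $z\to-\infty$ at $p$, because $w$ is bounded above. The weak maximum principle therefore gives $z\leq0$ in $E$. Letting $\varepsilon\to0$ yields $w\leq AN\leq\kappa|E|^{1/n}A$ in $E$, and elsewhere $w\leq0$.
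\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec3}

The polynomial \eqref{poly} is monic with non-negative coefficients, so none of its roots $-\alpha_i$ is positive. Thus $\alpha_i\geq0$ for every $i$. Define
\[
u_1:=u,\qquad u_{i+1}:=(-\Delta+\alpha_i)u_i\quad(1\leq i\leq m),
\]
so that $u_{m+1}=f(u)$. For $i\leq m$, the function $u_i$ is a linear combination of $u,-\Delta u,\dots,(-\Delta)^{i-1}u$ with non-negative coefficients. It therefore belongs to $C^2(\OmPu)\cap C(\overline\Omega\setminus\{0\})$, vanishes on $\partial\Omega$, and is bounded below.

All the $u_i$ are non-negative. Indeed, $u_{m+1}\geq f(0)\geq0$. If $u_{i+1}\geq0$, then $w:=-u_i$ satisfies $-\Delta w=-u_{i+1}-\alpha_iw\leq0$ wherever $w>0$. Lemma \ref{lem} with $D=\Omega$, $p=0$ and $A=0$ then gives $u_i\geq0$.

For $\lambda>0$, $1\leq i\leq m+1$ and $x\in\overline{\Sl}\setminus\{0_\lambda\}$, set
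\[
w_i^{\lambda}(x):=u_i(x)-u_i(x_\lambda),
\qquad\text{and let}\qquad
E_\lambda:=\{x\in\Sls:w_1^\lambda(x)>0\}.
\]
Since the Laplacian commutes with reflections,
\begin{equation}\label{eqw}
(-\Delta+\alpha_i)w_i^\lambda=w_{i+1}^\lambda\quad\text{in }\Sls\qquad(1\leq i\leq m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.main} - (1)]
Fix $\tau>0$. We show in three steps that $E_\lambda=\emptyset$ for all $\lambda\geq\tau$. Since $\overline{\Sigma_\tau}$ is compact and avoids the origin, the $u_i$ are bounded on it. Let $S>0$ be an upper bound for $u$ there, and let $L>0$ be a Lipschitz constant for $f$ on $[0,S]$.

\medskip

\noindent\textbf{Step 1.} \emph{There is $\delta>0$ such that, for every $\lambda\geq\tau$, either $E_\lambda=\emptyset$ or $|E_\lambda|\geq\delta$.}

Let $M_i$ be the supremum of $(w_i^\lambda)^+$ over $\Sls$, with $M_i:=0$ if $\Sls$ is empty. From $u_i\geq0$ we get $w_i^\lambda\leq u_i$, so $M_i$ is finite. For $i\leq m$ we also get $w_i^\lambda\leq0$ on $\partial\Sl\setminus\{0_\lambda\}$, because $u_i$ vanishes on $\partial\Omega$ and $w_i^\lambda$ vanishes on $\{x_1=\lambda\}$. By \eqref{eqw}, $-\Delta w_i^\lambda\leq M_{i+1}$ wherever $w_i^\lambda>0$. Lemma \ref{lem} with $D=\Sl$ and $p=0_\lambda$ now gives
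\[
M_1\leq\kappa\,|E_\lambda|^{1/n}M_2,\qquad
M_i\leq\kappa\,|\Omega|^{1/n}M_{i+1}\quad(2\leq i\leq m).
\]
Moreover $M_{m+1}\leq LM_1$. Indeed, if $x\in\Sls\setminus E_\lambda$, then $w_{m+1}^\lambda(x)\leq0$ because $f$ is non-decreasing. If $x\in E_\lambda$, then $0<u(x_\lambda)<u(x)\leq S$, so $w_{m+1}^\lambda(x)\leq Lw_1^\lambda(x)$.

With $C:=L\,(\kappa|\Omega|^{1/n})^{m-1}$, these inequalities combine to give
\begin{equation}\label{chain}
M_2\leq CM_1\qquad\text{and}\qquad M_1\leq\kappa C\,|E_\lambda|^{1/n}M_1.
\end{equation}
If $E_\lambda\neq\emptyset$, then $M_1>0$, and so $|E_\lambda|\geq\delta:=(\kappa C)^{-n}$.

\medskip

\noindent\textbf{Step 2.} \emph{If $\lambda\geq\tau$ and $E_\lambda=\emptyset$, then}
\begin{equation}\label{strict}
(-\Delta+\alpha_1)w_1^\lambda\leq0\quad\text{and}\quad w_1^\lambda<0\qquad\text{in }\Sls.
\end{equation}

Here $M_1=0$, hence $M_2=0$ by \eqref{chain}, and this is the first inequality. If the second fails, the strong maximum principle shows that $w_1^\lambda\equiv0$ on a component of $\Sls$. Being open, this component contains a point $(x_1,x')$ with $x'\neq0$. It then contains the whole segment $(\lambda,b)\times\{x'\}$, where $(-b,b)$ is the section of $\Omega$ at $x'$. By continuity,
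\[
u(2\lambda-b,x')=u(b,x')=0.
\]
Since $|2\lambda-b|<b$, this contradicts the positivity of $u$.

\medskip

\noindent\textbf{Step 3.} \emph{The set $\mathcal I:=\{\lambda\geq\tau:E_\lambda=\emptyset\}$ is all of $[\tau,+\infty)$.}

For large $\lambda$ the cap $\Sl$ is empty, so $\mathcal I\neq\emptyset$. It remains to see that $\mathcal I$ is closed and open in $[\tau,+\infty)$. Let $\mu\geq\tau$. A fixed point $x\in\Sigma_\mu^*$ lies in $\Sls$ for $\lambda$ near $\mu$, and $w_1^\lambda(x)\to w_1^\mu(x)$ as $\lambda\to\mu$. In particular, a point of $E_\mu$ stays in $E_\lambda$ for $\lambda$ near $\mu$, so $\mathcal I$ is closed.

Now let $\mu\in\mathcal I$. By Step 2, each fixed $x\in\Sigma_\mu^*$ lies outside $E_\lambda$ for $\lambda$ near $\mu$. The same is clearly true of each $x$ with $x_1<\mu$. The remaining points of $\Omega$ lie in the null set $\{x_1=\mu\}\cup\{0_\mu\}$, so dominated convergence gives $|E_\lambda|\to0$ as $\lambda\to\mu$. By Step 1, $E_\lambda=\emptyset$ for all $\lambda\geq\tau$ near $\mu$. Thus $\mathcal I$ is open.

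\medskip

Since $\tau$ was arbitrary, \eqref{strict} holds for every $\lambda>0$. Letting $\lambda\to0^+$, we obtain $u(x_1,x')\leq u(-x_1,x')$ in $\Omega\cap\{x_1>0\}$. The function $u(-x_1,x')$ also solves \eqref{general}, so the reverse inequality holds too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} - (2)]
Let $x\in\Omega$ with $\lambda:=x_1>0$, and take a small ball in $\Sls$ tangent to $\{x_1=\lambda\}$ at $x$. Since $w_1^\lambda(x)=0$, Hopf's lemma and \eqref{strict} give
\[
2\,\frac{\partial u}{\partial x_1}(x)=\frac{\partial w_1^\lambda}{\partial x_1}(x)<0.\qedhere
\]
\end{proof}

\appendix

\section{An example without the lower bound}\label{app}

Take $n=3$, $m=2$ and $f\equiv0$, and let $\Omega$ be the unit ball. With $r:=|x|$, define
\[
u(x):=\frac1r-1+x_1\Big(\frac1r-\frac65+\frac{r^2}5\Big)
=\frac{1-r}{r}\,\Big[1+x_1\Big(1-\frac{r+r^2}5\Big)\Big].
\]
The second expression shows that $u$ is positive in $\OmPu$, vanishes on $\partial\Omega$, and is not even in $x_1$. In $\R^3\setminus\{0\}$ we have $\Delta(x_1r^k)=k(k+3)\,x_1r^{k-2}$, so the first expression gives
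\[
-\Delta u=2x_1\,(r^{-3}-1).
\]
This function is harmonic in $\OmPu$ and vanishes on $\partial\Omega$. Hence $u$ meets every condition in \eqref{model} except the lower bound on $-\Delta u$, and symmetry fails.

\end{document}
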